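\documentclass[cleveref,a4paper,UKenglish]{lipics-v2021}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\hideLIPIcs
\nolinenumbers

\title{Twin-width of Bipartite Planar Graphs is at most~5, and this is Tight}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{twin-width, bipartite planar graph, quadrangulation}

\begin{document}
\maketitle

\begin{abstract}
Hlin\v{e}n\'y [arXiv, May 2022] proved that bipartite planar graphs have twin-width at most~$6$.
Hlin\v{e}n\'y and Jedelsk\'y later simplified the proof and asked whether the bound can be lowered to~$5$.
We prove that every bipartite planar graph has twin-width at most~$5$, with a contraction sequence computable in linear time.
We also construct a bipartite planar graph of twin-width exactly~$5$, and so the maximum over this class is determined.
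\end{abstract}

\section{Introduction}

Twin-width, defined by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}, measures how well a graph can be shrunk to one vertex by identifying vertices with similar neighbourhoods.

All our graphs are finite and simple, and we state the definition in terms of vertex partitions.
Two parts of a partition of $V(G)$ are \emph{adjacent}, or \emph{neighbours}, if some edge of $G$ joins them.
Adjacent parts are \emph{black} neighbours if all possible edges between them are present, and \emph{red} neighbours otherwise.
The \emph{red degree} of a part is the number of its red neighbours.
A \emph{contraction} replaces two parts by their union.
A \emph{partial contraction sequence} is a series of contractions starting from the partition into single vertices, and it is a \emph{contraction sequence} if it ends with one part.
The \emph{twin-width} of $G$ is the least $d$ for which $G$ has a contraction sequence with no red degree ever exceeding~$d$.
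Restricting a sequence to an induced subgraph does not increase red degrees.

\smallskip
Planar graphs have bounded twin-width by~\cite{BKTW}.
Explicit bounds of $183$, $583$ and $37$ were given, respectively, by Jacob and Pilipczuk~\cite{JP}, by Bonnet, Kwon and Wood~\cite{BKW}, and by Bekos et al.~\cite{BDHK}.
Hlin\v{e}n\'y~\cite{H} then proved the bound $9$ for all planar graphs and the bound $6$ for bipartite planar graphs.
The first of these was lowered to $8$ by Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ}, who have also announced the bound $7$ (see also~\cite{J}).
That matches an example of Kr\'al' and Lamaison~\cite{KL}.

The bipartite bound received a simpler proof in~\cite{HJ}, but its value has stayed at~$6$.
The concluding section of~\cite{HJ} leaves open whether the true maximum is $5$ or~$6$.
It suggests that a bipartite analogue of the example of~\cite{KL} should exclude smaller values, and notes that no written proof of this is known to the authors.
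We settle both sides of this problem:

\begin{theorem}\label{thm:upper}
Every bipartite planar graph has twin-width at most~$5$. A contraction sequence certifying this can be computed in linear time.
\end{theorem}
\begin{theorem}\label{thm:lower}
There is a bipartite planar graph on $302$ vertices whose twin-width is~$5$.
\end{theorem}

The outline of our induction comes from~\cite{H}: a region bounded by two geodesic paths is contracted to about one part per BFS layer, and its top vertex is kept free of red edges.
The use of leftmost paths is also from~\cite{H}, and contracting the deepest parts of a region into higher layers appears in~\cite{HJ}.
The induction step is different. Instead of merging subregions two at a time, we cut the region into arbitrarily many subregions by a subgraph in which each inner vertex has at most two edges towards the root. We then merge all of them in a single left-to-right sweep.
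For \Cref{thm:lower} we follow the plan of~\cite{KL}, which is to put gadgets into the faces of a skeleton derived from the icosahedron and to examine the first contractions of skeleton vertices. The skeleton and the analysis are different.

\section{Proving the upper bound}

Throughout this section, $G$ is a \emph{plane quadrangulation}, that is, a plane graph with every face bounded by a $4$-cycle, and $r$ is a vertex of its outer face.
The \emph{level} of a vertex is its distance from~$r$.
Since $G$ is bipartite, every edge joins two consecutive levels.
We picture $r$ at the top. So an edge between levels $i-1$ and $i$ is an \emph{up-edge} of its end on level $i$, and a \emph{down-edge} of its other end.
A path is \emph{descending} if the levels increase along it.

It is convenient to allow empty parts. They have no neighbours, and a contraction involving one of them is a void step, but we still keep track of the part into which an empty set has been contracted.
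We will repeatedly use the following obvious fact.

\begin{claim}\label{cl:mono}
A contraction does not increase the total number of neighbours of a part which is not involved in it.
\end{claim}

A \emph{lens} is a cycle $C\subseteq G$ formed by two descending paths $p_\ell p_{\ell+1}\ldots p_m$ and $q_\ell q_{\ell+1}\ldots q_m$, indexed by levels, with a common \emph{top} $t=p_\ell=q_\ell$ and a common \emph{bottom} $b=p_m=q_m$.
Note that $m\geq\ell+2$.
We name the paths so that going down the first and up the second one is counter-clockwise, and call them the \emph{left} and the \emph{right} path.
For $\ell<i<m$, the vertices $p_i$ and $q_i$ are the left and right \emph{side vertices} of~$C$.
``Inside $C$'' always refers to the open bounded region of $C$, and $U(C)$ is the set of vertices inside~$C$.
A lens is \emph{tight} if none of its side vertices has an up-edge inside it.

\begin{claim}\label{cl:lens}
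Let $C$ be a lens. Following up-edges from any vertex of $U(C)$, one eventually reaches~$C$. The top of $C$ has no up-edge inside~$C$. If $C$ is tight, then it has no chord inside.
\end{claim}
\begin{claimproof}
Following up-edges leads to $r\notin U(C)$, which gives the first statement.
Hence all vertices of $U(C)$ have levels greater than $\ell$, which gives the second one.
If $C$ is tight, then the lower end of a chord inside $C$ could only be~$b$. However, both vertices of $C$ on level $m-1$ are already joined to $b$ by edges of~$C$.
\end{claimproof}

A \emph{column} of a lens $C$ is a partition of $U(C)$ into possibly empty sets $X_{\ell+1},\ldots,X_{m+1}$ such that, with $X_\ell=X_{m+2}=\emptyset$,
\begin{itemize}
\item every vertex of $X_{\ell+1}$ is adjacent to $t$, and
\item every edge leaving $X_i$ ends in $X_{i-1}\cup X_{i+1}\cup\{p_{i-1},q_{i-1}\}$, except that edges leaving $X_{m-1}$ may also end in~$b$.
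\end{itemize}
See \Cref{fig:column}. We do not require the vertices of $X_i$ to have level~$i$.
Each set of a column has at most five neighbours.
Within the column, the top has no red neighbour, and the bottom can be adjacent only to $X_{m-1}$ and $X_{m+1}$.
A side vertex on level $i$ can be adjacent only to $X_{i+1}$, which we call its \emph{rung} in~$C$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.95,
 v/.style={circle,fill=black,inner sep=1.3pt},
 x/.style={circle,fill=red,inner sep=1.7pt}]
\small
\node[v,label=above:$t$] (t) at (0,0) {};
\node[v,label=below:$b$] (b) at (0,-4.9) {};
\foreach \i in {1,2,3} {
 \node[v,label=left:$p_\i$] (p\i) at (-1.8,-\i) {};
 \node[v,label=right:$q_\i$] (q\i) at (1.8,-\i) {};
}
\draw[thick] (t)--(p1)--(p2)--(p3)--(b)--(q3)--(q2)--(q1)--(t);
\node[x,label=right:$X_1$] (x1) at (0,-0.7) {};
\node[x,label=-20:$X_2$] (x2) at (0,-1.5) {};
\node[x,label=-20:$X_3$] (x3) at (0,-2.4) {};
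\node[x,label=-15:$X_4$] (x4) at (0,-3.25) {};
\node[x,label=right:$X_5$] (x5) at (0,-4.0) {};
\draw (t)--(x1);
\draw[red,thick,densely dotted] (x1)--(x2)--(x3)--(x4)--(x5)--(b)
 (p1)--(x2)--(q1) (p2)--(x3)--(q2) (p3)--(x4)--(q3) (x3) to[bend right=35] (b);
\begin{scope}[xshift=7cm,yscale=1.22]
\node[v,label=above:$t$] (tt) at (0,0) {};
\node[v,label=below:{$b=d_4$}] (bb) at (0,-4) {};
\foreach \i in {1,2,3} {
 \node[v,label=left:$p_\i$] (pp\i) at (-1.8,-\i) {};
 \node[v,label=right:$q_\i$] (qq\i) at (1.8,-\i) {};
 \node[x,label=-10:$d_\i$] (d\i) at (0,-\i) {};
}
\draw[thick] (tt)--(pp1)--(pp2)--(pp3)--(bb)--(qq3)--(qq2)--(qq1)--(tt);
\draw (tt)--(d1)--(d2)--(d3)--(bb) (pp1)--(d2)--(qq1) (pp2)--(d3)--(qq2);
\end{scope}
\end{tikzpicture}
\caption{(left) A lens with $\ell=0$ and $m=4$, and all adjacencies permitted in its column. Dotted ones may be red.
(right) The same lens as a cell of the auxiliary graph $H$ from the proof of \Cref{lem:core}. The sets $X_4$ and $X_5$ have no nodes of their own.}
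\label{fig:column}
\end{figure}

Our core lemma is the following.

\begin{lemma}\label{lem:core}
Let $C$ be a tight lens with top $t$ and bottom $b$, and let $U=U(C)$.
There is a partial contraction sequence of $G$ which contracts only subsets of $U$ and satisfies the following:
\begin{enumerate}[(I)]
\item every part contained in $U$ has red degree at most $5$ at all times;\label{it:in}
\item at all times, $t$ has red degree $0$, every side vertex of $C$ has red degree at most $2$, and $b$ has red degree at most $4$; if $b$ has no up-edge inside $C$, then its red degree is at most~$2$;\label{it:bd}
\item at the end, the parts contained in $U$ form a column of~$C$.\label{it:end}
\end{enumerate}
\end{lemma}

We first derive the bound from the lemma.

\begin{proof}[Proof of \Cref{thm:upper} (the upper bound)]
Let $G_0$ be a bipartite planar graph, without loss of generality on at least three vertices.
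We may assume that $G_0$ is connected, as otherwise we add a vertex with one neighbour in each component.
Embed $G_0$ in the plane. Into each face, whose boundary walk has some length $2k\geq4$, insert a new $2k$-cycle, join its vertices in order to the $2k$ positions of the walk, and join every second one of them to a new central vertex.
This gives a simple plane quadrangulation $G$ containing $G_0$ as an induced subgraph.

Choose $r$ on the outer cycle of~$G$.
This cycle is a lens with $\ell=0$ and $m=2$, and it is tight since a vertex of level $1$ has only one up-edge.
By \Cref{lem:core} we reach a partition with at most $4+3=7$ parts without exceeding red degree~$5$.
We finish arbitrarily, since every later partition has at most six parts.
\end{proof}

We now describe the decomposition used in the proof of \Cref{lem:core}.
Let $C$ be a tight lens, denoted as above, with $U=U(C)\neq\emptyset$.
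We distinguish two types of $C$, and define a lens $C^*$ with top~$t$.

\subparagraph{Type A: $b$ has an up-edge inside $C$.}
Let $wb$ be the first such edge met when rotating around $b$ from $p_{m-1}b$ through the inside of~$C$.
Then $w\in U$ by \Cref{cl:lens}. We put $C^*=C$.

\subparagraph{Type B: $b$ has no up-edge inside $C$.}
Let $(p_{m-1},b,y,x)$ be the face of $G$ inside $C$ incident with the edge $p_{m-1}b$.
Either $y=q_{m-1}$, or $y$ is a vertex of $U$ on level $m+1$.
If $x$ had level $m-2$, then $y=q_{m-1}$, and tightness would force both $xp_{m-1}$ and $xq_{m-1}$ to be edges of~$C$. Then $C$ would bound this face, contrary to $U\neq\emptyset$.
So $x$ has level $m$, and $x\in U$.
Let $C^*$ be the symmetric difference of $C$ and the boundary of this face.
If $y=q_{m-1}$, then $C^*$ is the lens with the paths $t\ldots p_{m-1}x$ and $t\ldots q_{m-1}x$, and $b$ has no neighbour in~$U$.
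Otherwise, $C^*$ is the lens with the paths $t\ldots p_{m-1}xy$ and $t\ldots q_{m-1}by$.

\medskip
In both types, all vertices of $U$ and all edges incident with them lie on or inside~$C^*$.
The lens $C^*$ need not be tight, because of $x$, but none of its right side vertices has an up-edge inside it.

\begin{claim}\label{cl:frame}
There is a subgraph $K\subseteq G$ with outer cycle $C^*$ whose bounded faces are bounded by cycles, called \emph{cells}, such that the following hold.
\begin{description}
\item[(K1)] Every cell is a tight lens which encloses fewer faces of $G$ than $C$ does.
\item[(K2)] In $K$, each vertex of $V(K)\cap U$ has one or two up-edges, and each vertex of $V(K)\cap V(C)$ other than $t$ has one.
The only exception is $b$ in type~A, whose up-edges in $K$ are $p_{m-1}b$, $wb$ and $q_{m-1}b$.
A vertex with $j\geq1$ up-edges in $K$ is the bottom of exactly $j-1$ cells.
Every vertex of $K$ other than the bottom of $C^*$ has a down-edge in~$K$.
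\item[(K3)] $K$ has a crossing-free straight-line drawing with the same cells, in which every vertex of level $i$ lies on the horizontal line at height $-i$, and the left path of each cell and of $C^*$ lies to the left of its right path.
\end{description}
\end{claim}

\begin{claimproof}
We start with $K=C^*$, drawn as in (K3), and add paths called \emph{ears}.
Suppose that $D$ is a current cell, $v$ is a left side vertex or the bottom of $D$, and $e$ is an up-edge of $v$ inside~$D$.
The ear of $e$ starts in $v$, goes up along $e$, and stops on reaching~$D$.
At each vertex of $U(D)$ on the way, it continues along the first up-edge clockwise from the edge by which it has arrived.
This is well defined by \Cref{cl:lens}.

Whichever path of $D$ contains its upper end, the ear splits $D$ into two lenses.
One of them, $D_1$, has bottom $v$ and contains the ear in its right path.
The other one, $D_2$, has the same bottom as $D$ and contains the ear in its left path.
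By the clockwise rule, no internal vertex of the ear has an up-edge inside $D_1$.
All other right side vertices of $D_1$ and $D_2$ are right side vertices of~$D$.
So it remains true that no right side vertex of a cell has an up-edge inside that cell.

To extend the drawing, put each internal vertex of the ear at the midpoint of the horizontal section of $D$ on its level.
Between two consecutive levels, $D$ bounds a trapezoid or a triangle. These are convex, and so (K3) is preserved.
In particular, every vertex is a left side vertex of at most one cell, and a right side vertex of at most one cell.

In type A, we first add the ear of $wb$.
Then, in both types, we repeat the following step while possible.
Take a cell $D$ with a left side vertex $v$ that has an up-edge inside~$D$.
Rotate around $v$ through the inside of $D$, from the up-edge of $v$ on $D$ to its down-edge on $D$, and add the ear of the \emph{last} up-edge met.
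After this step, $v$ has no up-edge inside $D_2$, and every later cell with left side vertex $v$ is enclosed by~$D_2$.
Hence no vertex is taken as $v$ twice. No vertex of $C$ is ever taken, since $C$ is tight.

When the process stops, all cells are tight.
Each of them misses a face enclosed by $C$, because of the first ear in type A, and because of the choice of $C^*$ in type~B.
This gives (K1).
An ear creates vertices with one up-edge and one down-edge. It adds one up-edge at its lower end and at no other old vertex, and it increases by one the number of cells whose bottom is that end. This gives~(K2).
\end{claimproof}

\begin{proof}[Proof of \Cref{lem:core}]
We use induction on the number of faces of $G$ inside~$C$.
For $U=\emptyset$ there is nothing to contract. Otherwise, take $K$ from \Cref{cl:frame}.
By (K3), each vertex of $K$ is a side vertex of at most two cells, each vertex of $C$ of at most one, and $t$ of none.

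In type A, let $D_L$ and $D_R$ be the two cells with bottom $b$, containing $p_{m-1}b$ and $q_{m-1}b$, respectively.
By the choice of $w$, the vertex $b$ has no up-edge inside~$D_L$.
By (K2), the only vertices of $K$ on level $m-1$ are then $p_{m-1}$, $w$ and~$q_{m-1}$.
All cells other than $D_L$ and $D_R$, and all cells in type B, have their bottoms in~$U$.

The sequence consists of three phases.

\subparagraph{Phase 1: contracting the cells.}
We apply the induction hypothesis to the cells one after another, in nondecreasing order of the levels of their bottoms. In type A we take $D_R$ before~$D_L$.
A part inside a cell has neighbours only inside and on that cell, and all vertices of $K$ stay single.
So these sequences do not affect each other, and we only have to add up the red degrees at the vertices of~$K$.
A cell contributes nothing to its top. A finished cell contributes at most $1$ to each side vertex and at most $2$ to its bottom.

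Let $v\in V(K)\cap U$. There is at most one cell with bottom $v$, and it is processed before the cells with side vertex $v$, whose bottoms are deeper.
Thus the red degree of $v$ is at most $4$ while the former cell is processed, and at most $2+1+2=5$ afterwards.
The vertex $t$ keeps red degree~$0$.
The side vertices of $C$, and $b$ in type B, are bottoms of no cells, and so they have red degree at most~$2$.
In type A, the red degree of $b$ is at most $4$ while $D_R$ is processed. It is at most $2+2$ while $D_L$ is processed, by the last clause of~\eqref{it:bd}.

For a cell $D$, let $\ell_D$ and $m_D$ be the levels of its top and bottom, and let $X_i^D$ be the sets of the resulting column.

\subparagraph{Phase 2: the lower ends of the columns.}
For every cell $D$ with bottom $v\in U$, we contract $X^D_{m_D}$ with $X^D_{m_D+1}$, and call the result the \emph{shadow} of~$v$.
Its only possible neighbours are $v$, the set $X^D_{m_D-1}$ and the two neighbours of $v$ on~$D$.
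The above bounds on the contributions of a finished cell remain valid.
In type B, this is the whole phase.

Suppose that $C$ is of type A and $m=\ell+2$. Then $K$ consists of $C$ and the path $twb$, and we finish the proof directly.
Contract $X^{D_L}_{m+1}$ with $X^{D_R}_{m+1}$. Then contract $X^{D_L}_{m-1}$, $\{w\}$ and $X^{D_R}_{m-1}$ together, noting that all their vertices are adjacent to~$t$. Finally, contract $X^{D_L}_{m}$ with $X^{D_R}_{m}$.
Each new part has at most four neighbours. From the first step on, $b$ is adjacent to at most four parts in $U$, and each side vertex of $C$ to at most one.
The result is a column of~$C$.

So assume from now on that $m>\ell+2$ in type~A.
For both $D\in\{D_L,D_R\}$, we contract $X^D_{m+1}$ into $X^D_{m-1}$, and keep the name $X^D_{m-1}$ for the result.
The possible neighbours $X^D_m$ and $b$ of the former set were already permitted for the latter, so the result has at most five neighbours.
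If the top of $D$ has level $m-2$, then its adjacency to $X^D_{m-1}$ may have turned red, and in this case we call $X^D_{m-1}$ \emph{spoiled}.
By (K2), this top is $p_{m-2}$ for $D=D_L$ and $q_{m-2}$ for $D=D_R$. It differs from $t$, and its red degree is now at most~$2$.
Then we contract $X^{D_L}_m$ with $X^{D_R}_m$ into a part $Z_m$.
This part has at most five neighbours, namely $p_{m-1}$, $X^{D_L}_{m-1}$, $w$, $X^{D_R}_{m-1}$ and $q_{m-1}$.
Thus \eqref{it:in} and \eqref{it:bd} hold throughout Phase~2.

\subparagraph{Phase 3: the sweep.}
We extend the drawing of $K$ from (K3) to an auxiliary graph $H$, whose vertices we call \emph{nodes}; see \Cref{fig:column}.
For each cell $D$ and each $i$ with $\ell_D<i<m_D$, add a node $d^D_i$ at the midpoint of the horizontal section of $D$ on level~$i$.
Let $d^D_{m_D}$ denote the bottom of~$D$.
For $\ell_D<i\leq m_D$, join $d^D_i$ to the vertices of $D$ on level $i-1$ (if not joined yet), and to $d^D_{i-1}$ if $i-1>\ell_D$.
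By convexity of the trapezoids, the straight-line drawing of $H$ has no crossings.
Up- and down-neighbours of nodes always refer to~$H$.

The \emph{set of a node} is $\{v\}$ for $v\in V(K)$, and $X^D_i$ for an added node $d^D_i$.
A node is \emph{movable} if it is not a vertex of~$C$.
At this moment, $U$ is partitioned into the sets of the movable nodes, the shadows, and $Z_m$ in type~A.
The following two facts are immediate from (K2), the definition of a column, and the absence of chords inside the cells.
\begin{description}
\item[(H1)] A vertex of $V(K)\cap U$ has three up-neighbours if it has a shadow, and one otherwise.
No vertex of $C$ has a movable up-neighbour, except for $b$ in type~A.
\item[(H2)] If the sets of two nodes are adjacent and one of the nodes is movable, then the nodes are adjacent in~$H$.
The shadow of $v$ can be adjacent only to $v$ and to the sets of the up-neighbours of~$v$.
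In type A, the part $Z_m$ can be adjacent only to the sets of nodes on level $m-1$.
\end{description}

We are going to \emph{absorb} the movable nodes of each level $i$, from left to right, into a part~$Z_i$.
All $Z_i$ are initially empty, except for $Z_m$ in type~A.
The nodes $p_{\ell+1},\ldots,p_{m-1}$, which are the leftmost ones on their levels, are set aside.
Every other node is \emph{waiting} until it is absorbed.
A waiting node which is not movable is the rightmost node of its level.
The leftmost waiting node of level $i$, if there is one, is the \emph{front node}~$f_i$.
We call $f_i$ \emph{blocked} if it has a waiting up-neighbour other than~$f_{i-1}$.

While some movable node is waiting, we perform the following round.
\begin{enumerate}
\item Let $i$ be the largest level such that $f_i$ is movable and not blocked.
\item Go through the levels $k\geq i$ in decreasing order. Whenever $f_k$ has a shadow which is still a separate part, contract $f_k$ with its shadow.
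\item Absorb $f_i$, that is, contract its part into~$Z_i$.
\end{enumerate}
The level $i$ exists. Indeed, on the smallest level with a movable waiting node the front node is movable, and the preceding level has at most one waiting node.

The choice of $i$ has the following consequence, which is the key to the proof.
\begin{equation}\label{eq:key}
\text{If $k\geq i$ and $f_k$ is movable, then $f_k$ has no waiting down-neighbour other than $f_{k+1}$.}
\end{equation}
Suppose that $z\neq f_{k+1}$ is such a neighbour. Then $f_{k+1}$ lies to the left of $z$, and so it is movable.
As $k+1>i$, it is blocked, and hence it has an up-neighbour $z'$ to the right of~$f_k$.
The edges $f_kz$ and $z'f_{k+1}$ cross, a contradiction.

Call a node \emph{touched} if it has been absorbed or contracted with its shadow.
The sweep maintains two invariants.
\begin{description}
\item[(S1)] Every waiting neighbour of an absorbed node is a front node.
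\item[(S2)] No down-neighbour of a touched node has a separate shadow.
\end{description}
For (S1), when $f_i$ is absorbed, its waiting neighbours are among $f_{i-1}$ and $f_{i+1}$, because it is not blocked and by~\eqref{eq:key}. A front node remains one until it is absorbed.
For (S2), when $f_k$ becomes touched, each of its down-neighbours is either absorbed or equal to $f_{k+1}$, by (H1) and~\eqref{eq:key}. In both cases its shadow, if any, has already been contracted with it.

\medskip
We now verify \eqref{it:in} and \eqref{it:bd} at any moment of Phase~3.
We first show that every part other than an untouched vertex of $K$ has at most five neighbours altogether, provided that it is contained in~$U$.
\begin{itemize}
\item For a separate shadow, for the set of a waiting added node, and for $Z_m$ in type A, this held at the start of the phase. It stays true by \Cref{cl:mono}.
\item Consider $f_k$ just after the contraction with its shadow.
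By (H1), (H2), (S2) and \eqref{eq:key}, its neighbours are among the parts of its three up-neighbours, the part $Z_{k+1}$, and the part of~$f_{k+1}$.
\Cref{cl:mono} then applies until $f_k$ is absorbed.
\item For every remaining $Z_k$, the facts (H1), (H2), (S1) and (S2) show that its neighbours are among
\begin{equation}\label{eq:Z}
Z_{k-1},\quad Z_{k+1},\quad \text{the part of }f_{k-1},\quad \text{the part of }f_{k+1},\quad p_{k-1}.
\end{equation}
\end{itemize}

It remains to consider an untouched vertex $v$ of $K$, say on level~$k$.
We say that a part is adjacent to $v$ \emph{from below} if it is adjacent to $v$ through a down-edge of $v$ in $K$, or through an edge inside a cell having $v$ as its top or as a side vertex.
We claim that every red neighbour of $v$ from below is
\begin{equation}\label{eq:below}
\text{$Z_{k+1}$, \ or a part containing a rung of $v$, \ or a spoiled set of a cell with top $v$.}
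\end{equation}
Indeed, until it is absorbed, the first set of the column of a cell with top $v$ is not red to $v$ unless it is spoiled.
Next, let $vu$ be a down-edge of $v$ in $K$, with $u$ not absorbed. If $u$ is untouched, then it is a black neighbour.
Otherwise, $u$ has been contracted with its shadow. Then $u$ has exactly two up-edges in $K$, and so $v$ is a side vertex of the cell with bottom~$u$.
The rung of $v$ in this cell is contained in the shadow of~$u$. This proves~\eqref{eq:below}.

We go through the possibilities for~$v$.
\begin{itemize}
\item Let $v\in U$. It has at most two rungs and is not the top of a cell with a spoiled set, so it has at most three red neighbours from below.
If $v$ has no shadow, then its only other neighbour is the part of its unique up-neighbour.
If $v$ has a shadow, then the shadow is still separate, and by (S2) the two up-neighbours of $v$ in $K$ are untouched, hence black.
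The only other possible neighbours are the shadow and the set of the third up-neighbour.
So the red degree of $v$ is at most $3+2=5$.

\item Let $v=t$. It has no rung and is not the top of a cell with a spoiled set.
The nodes of level $\ell+1$ have no shadows, and all vertices of their sets are adjacent to~$t$. So $Z_{\ell+1}$ is not red to $t$ either.

\item Let $v=b$ in type A. All its neighbours in $U$ lie in the sets of the three movable nodes of level $m-1$, and so its red degree is at most~$3$.

\item Let $v$ be a side vertex of $C$, or $v=b$ in type~B.
All its red neighbours are from below, and it has one rung.
So \eqref{eq:below} gives the bound $2$, unless $v$ is the top of a cell with a spoiled set.

If $v=p_{m-2}$ is the top of $D_L$, then the spoiled set is the first one absorbed into $Z_{m-1}$. So these two never count as two distinct neighbours.

If $v=q_{m-2}$ is the top of $D_R$, let $D$ be the cell with right side vertex~$v$.
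The rung of $v$ is absorbed together with the node $d^D_{m-1}$.
This node is also adjacent to the left side vertex of $D$ on level $m-2$. As $H$ has no crossings, it is the leftmost down-neighbour of~$v$.
Hence $Z_{m-1}$ contains the rung of $v$ as soon as it is adjacent to $v$, and the bound is again~$2$.
\end{itemize}
This proves \eqref{it:in} and \eqref{it:bd}.

When the sweep ends, $U$ is partitioned into $Z_{\ell+1},\ldots,Z_{m+1}$, and every front node $f_k$ equals~$q_k$.
We have seen that all vertices of $Z_{\ell+1}$ are adjacent to~$t$.
In type A, the part $Z_m$ can be adjacent only to $Z_{m-1}$, $p_{m-1}$ and $q_{m-1}$.
The neighbours of the other parts $Z_k$ are listed in \eqref{eq:Z}, and by (H1), $Z_k$ can be adjacent to $q_{k+1}$ only if $k=m-1$.
So we have a column of $C$, which proves~\eqref{it:end}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:upper} (the algorithmic part)]
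The quadrangulation $G$ has linear size, and it is computed in linear time together with its levels.
For every vertex and incident edge, we also precompute the nearest up-edge in each direction around the vertex.
A call of \Cref{lem:core} receives the two bottom edges of its lens. It outputs contractions and returns the column as a linked list of representatives, starting from the deepest set.
If $U=\emptyset$, then $C$ bounds a face and the call takes constant time.
Otherwise, let $s=|V(K)\cap U|\geq1$.
Each vertex of $G$ is counted in $s$ in at most one call, so it suffices to spend time $O(s)$ on the call, apart from its subcalls.

Except for the first ear in type A, every ear starts in a vertex of $V(K)\cap U$, and each such vertex has to be tested only once, in constant time.
An ear stops at the first vertex already marked as belonging to the current or an earlier graph~$K$.
So there are $O(s)$ ears and cells, and they are found in time $O(s)$.
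The left-to-right orders on the levels are maintained by walking up the left path of the split cell in parallel with the ear.

The set $V(K)\cap U$ is connected in $K$ and contains $w$ or the bottom of~$C^*$.
Hence, if $j$ is its smallest level, then $H$ has $O(s)$ nodes on the levels from $j$ on.
Each level strictly between $\ell$ and $j$ has exactly one movable node, and all these nodes belong to the same cell.
They are absorbed in consecutive rounds, each into an empty part. We perform all these absorptions at once, by reusing the corresponding segment of the list of that cell.

Absorbing $f_i$ can change the front node, or whether it is blocked, only on levels $i$ and $i+1$, and blocking is tested by looking at the rightmost up-neighbour.
We therefore use a pointer which starts on the deepest level, moves up until it finds a movable front node that is not blocked, and moves one level down after each absorption.
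Shadows are contracted with their front nodes when the pointer visits them.
This performs the sweep in time $O(s)$.
Finally, the sequence is restricted to the input graph in linear time, by keeping a vertex of the input graph as the representative of each part that contains one.
\end{proof}

\section{Proving the lower bound}

Let $S$ be the plane graph whose vertices are the $12$ vertices, the $30$ edges and the $20$ triangles of the icosahedron, and in which every edge is adjacent to its two ends and to its two triangles.
We call these the \emph{V-}, \emph{E-} and \emph{F-vertices}, and write them as $u$, $uv$ and $uvw$. Their degrees in $S$ are $5$, $4$ and $3$.
The graph $S$ is known as the graph of the deltoidal hexecontahedron. It has $60$ faces, each of the form $(uvw,\,uw,\,w,\,vw)$.

Into every face $\phi$ of $S$ we insert a copy of its boundary $4$-cycle. We denote the copy of a vertex $c$ by $c^\phi$, and join $c^\phi$ to~$c$.
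The result is a plane quadrangulation $G^\circ$ with $62+240=302$ vertices.
The vertices of $S$ are its \emph{skeleton vertices}, and the others are \emph{inner}.
The only skeleton neighbour $c$ of $c^\phi$ is its \emph{anchor}.
Thus a part containing an inner vertex anchored at $c$ cannot be a black neighbour of a part containing a skeleton vertex other than~$c$. We use this observation throughout.

A partition of $V(G^\circ)$ is \emph{tame} if each part contains either at most one skeleton vertex, or exactly two, which are triangles sharing an edge.
In the latter case the part is \emph{double}, and the shared edge is its \emph{hinge}.
The part containing $c$ is denoted by~$[c]$.

\begin{claim}\label{cl:tame}
In a tame partition with all red degrees at most $4$, the following hold.
\begin{enumerate}[(a)]
\item A double part $A$ with hinge $e$ is black to $[e]$, and $[e]=\{e\}$. The red neighbours of $A$ are the parts of the other four edges of its two triangles, and these four parts contain all inner neighbours of the two triangles.\label{it:double}
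\item If $e$ is an E-vertex and $[e]$ contains an inner vertex anchored at $c\neq e$, then $[c]$ contains a skeleton neighbour of~$e$.\label{it:Epart}
\end{enumerate}
\end{claim}
\begin{claimproof}
Each of the four edges in \eqref{it:double} is adjacent to only one of the two triangles. So their parts are red to $A$, and $A$ has no other red neighbour.
In particular, $A$ is black to $[e]$. As $e$ is the only common neighbour of the triangles, $[e]=\{e\}$.
An inner neighbour of one triangle is not in $A$, because it is not adjacent to~$e$. Its part is red to $A$, because it is not adjacent to the other triangle.

In \eqref{it:Epart}, the vertex $e$ is not a hinge by \eqref{it:double}, so its four skeleton neighbours lie in distinct parts.
If $[c]$ were none of them, then these four parts and $[c]$ would all be red to~$[e]$.
\end{claimproof}

\begin{proof}[Proof of \Cref{thm:lower}]
By \Cref{thm:upper}, it suffices to show that $G^\circ$ has no contraction sequence with all red degrees at most~$4$. Suppose that it has one.
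Its first partition is tame and its last one is not.
Let $\mathcal P'$ be the first partition which is not tame, let $\mathcal P$ be the preceding one, and let $X$ be the new part of~$\mathcal P'$.
The notation $[c]$, double parts and hinges refer to~$\mathcal P$.
Put $T=X\cap V(S)$.
A skeleton vertex outside $T$ is \emph{distinguished} if it is adjacent to some but not all vertices of~$T$. Its part is then red to~$X$.
We first determine the possible sets~$T$.
\begin{itemize}
\item Suppose that $T$ contains no E-vertex.
If $X$ includes a double part, then the four edges from \Cref{cl:tame}\eqref{it:double} are distinguished. Any third vertex of $T$ has an E-neighbour lying on neither of the two triangles, and this is a fifth distinguished E-vertex.
So $|T|=2$. Two V-vertices distinguish at least $8$ E-vertices, and so do a V-vertex and a triangle not containing it. Two triangles without a common edge distinguish~$6$.
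Hence $T$ consists of a triangle and one of its vertices.

\item Suppose that $T$ contains an E-vertex $e$ and a V- or F-vertex~$c$.
They have no common neighbour, so all skeleton neighbours of $T$ outside $T$ are distinguished.
If $c$ is a V-vertex or $[c]$ is double, these include four E-vertices and an end of~$e$.
Otherwise they include two E-vertices, both ends of $e$, and a triangle.
In both cases $X$ has five red neighbours, which is impossible.

\item Suppose that $T=\{e,e'\}$ for two E-vertices not lying on a common triangle.
The four triangles containing $e$ or $e'$ are distinguished.
If $e$ and $e'$ are disjoint, then so are their four ends, which is too many.
So they share an end, their other two ends are distinguished, and the four triangles must lie in two double parts.
These triangles are four consecutive ones of the five around the common end, and therefore $e$ is a hinge.
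Its double part is red to $X$, in addition to the four parts from \Cref{cl:tame}\eqref{it:double}. This is impossible.
\end{itemize}
Consequently, there is a triangle $a=uvw$ such that $T=\{a,w\}$ or $T=\{uw,vw\}$.
Let $a_1$, $a_2$ and $a_3$ be the triangles other than $a$ containing $uw$, $vw$ and $uv$, respectively. No two of them share an edge.
We will use the faces $\phi=(a,uw,w,vw)$ and $\psi=(a,uv,u,uw)$ of~$S$.

\subparagraph{Case 1: $T=\{a,w\}$.}
The red neighbours of $X$ are $[uv]$ and the three parts $[wz]$ with $z\notin\{u,v\}$.
So $X$ is black to $[uw]$ and $[vw]$, and thus $X=\{a,w\}$.
The vertices $a^\phi$ and $w^\phi$ must lie in red neighbours of~$X$.
By \Cref{cl:tame}\eqref{it:Epart}, we have $a^\phi\in[uv]$ and $w^\phi\in[wz]$ for some $z\notin\{u,v\}$.

In $\mathcal P'$, the four red neighbours of $[uv]$ are therefore $X$, $[u]$, $[v]$ and $[a_3]$.
Those of $[wz]$ are $X$, $[z]$ and the parts of the two triangles containing $wz$. The last two are distinct, since $[wz]\neq\{wz\}$ shows that $wz$ is not a hinge.
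The triangle $a_3$ does not contain $w$, and $a$ is the only triangle at $w$ sharing an edge with it.
So $X$ is the only common member of the two lists.

The vertex $(uw)^\phi$ is adjacent to $a^\phi$ and $w^\phi$, and it lies in neither $[uv]$ nor $[wz]$ by \Cref{cl:tame}\eqref{it:Epart}.
Its part is thus red to both of them, and so $(uw)^\phi\in X$, a contradiction.

\medskip
From now on, $T=\{uw,vw\}$. The parts $[u]$, $[v]$, $A_1=[a_1]$ and $A_2=[a_2]$ are distinct, and they are the four red neighbours of~$X$.
Hence $X$ is black to $[w]$, and every vertex of $X$ is adjacent to~$w$.
We claim that
\begin{equation}\label{eq:A}
\text{every inner vertex anchored at $uw$ or $vw$ lies in $A_1\cup A_2$.}
\end{equation}
Such a vertex is not in $X$, and its part is red to~$X$.
If it were in $[u]$, then $[u]$ would be red to $X$ and to the parts of the four edges at $u$ other than~$uw$.
The same applies to $[v]$, and \eqref{eq:A} follows.

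\subparagraph{Case 2: one of $uw$ and $vw$, say $uw$, is a hinge.}
Then $A_1$ contains $a$ and $a_1$, and all its vertices are adjacent to~$uw$.
So $(vw)^\phi\in A_2$ by~\eqref{eq:A}.
The part $A_2$ is not double, since its hinge would have to be $vw$, whereas $a\notin A_2$.
By \Cref{cl:tame}\eqref{it:double}, we have $a^\phi\in[e]$ for an edge $e\neq uw$ of $a$ or~$a_1$.
Moreover, $e\neq vw$ since $a^\phi$ is not adjacent to~$w$. Thus $e$ is not an edge of~$a_2$.

As $[e]\neq\{e\}$, the four skeleton neighbours of $e$ lie in distinct parts of $\mathcal P$, none of which is~$A_2$.
All four are red to $[e]$: the part $A_1$ by \Cref{cl:tame}\eqref{it:double}, and the others because of~$a^\phi$.
The edge between $a^\phi$ and $(vw)^\phi$ makes $A_2$ a fifth red neighbour of $[e]$, a contradiction.

\subparagraph{Case 3: neither $uw$ nor $vw$ is a hinge.}
Now $X$ is black to both $[a]$ and $[w]$. Hence $X=\{uw,vw\}$, $[a]=\{a\}$ and $[w]=\{w\}$.
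By \Cref{cl:tame}\eqref{it:double}, a part $A_i$ containing an inner vertex anchored at $uw$ or $vw$ is not double.
By \Cref{cl:tame}\eqref{it:Epart}, and since $X$ contains no inner vertex,
\begin{equation}\label{eq:noa}
\text{the parts of the edges of $a_1$ and $a_2$ contain no inner vertex anchored at $a$.}
\end{equation}

Suppose that $(uw)^\chi\in A_2$ for some $\chi\in\{\phi,\psi\}$.
In $\mathcal P$, the part $A_2$ is then red to $[uw]$ and to the parts of the three edges of~$a_2$.
The neighbour $a^\chi$ of $(uw)^\chi$ lies in none of these four parts by~\eqref{eq:noa}.
So $A_2$ has a fifth red neighbour, which is $\{a\}$ if $a^\chi\in A_2$, and the part of $a^\chi$ otherwise.
This contradiction and \eqref{eq:A} show that $(uw)^\phi,(uw)^\psi\in A_1$. Symmetrically, $(vw)^\phi\in A_2$.

We continue in $\mathcal P'$. Each $A_i$ is red to the three parts containing the edges of $a_i$, one of which is~$X$.
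So it has at most one other red neighbour, which we call \emph{extra}.
Both $a^\phi$ and $w^\phi$ are adjacent to $(uw)^\phi\in A_1$ and to $(vw)^\phi\in A_2$.
Neither of them lies in $A_i$, for then both $A_{3-i}$ and the part of its anchor would be extra for~$A_i$.
So their parts are red to both $A_1$ and~$A_2$.
By \eqref{eq:noa}, the part $Y$ of $a^\phi$ is the extra neighbour of both $A_1$ and $A_2$.
The part of $w^\phi$ differs from $X$, so it is extra for at least one of $A_1,A_2$, and hence $w^\phi\in Y$.
The vertex $a^\psi$ is adjacent to $(uw)^\psi\in A_1$. It is not in $A_1$, since $\{a\}\neq Y$ is not extra. So $a^\psi\in Y$, again by~\eqref{eq:noa}.

Thus the four red neighbours of $Y$ are $A_1$, $A_2$, $\{a\}$ and $\{w\}$.
Also, $Y\neq[uv]$ by \Cref{cl:tame}\eqref{it:Epart} applied to~$w^\phi$.
We now know all red neighbours of $Y$, $A_1$ and $A_2$, and $[uv]$ is not among them.

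Finally, consider $(uv)^\psi$. It is adjacent to $a^\psi\in Y$ but not to $w^\phi\in Y$.
So it lies in $Y$ or in a red neighbour of $Y$, that is, in one of $Y$, $A_1$ and $A_2$.
That part is adjacent to $[uv]$ and contains a vertex not adjacent to~$uv$. Hence it is red to $[uv]$, which is the final contradiction.
\end{proof}

\section{Conclusion}

\Cref{thm:upper,thm:lower} show that the maximum twin-width of a bipartite planar graph is exactly~$5$.
This lowers the bound $6$ of~\cite{H,HJ} to its optimal value, keeps the linear running time, and answers the question from~\cite{HJ}.

Our upper bound relies on the absence of edges within a level, both in the definition of a column and in the sweep. It therefore does not cover triangle-free planar graphs, for which \Cref{thm:lower} gives the lower bound~$5$.
We do not know whether $5$ is the maximum for that class as well.
More generally, it would be interesting to determine the maximum twin-width of planar graphs of each given girth.

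\end{document}
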